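\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{sectsty}
\sectionfont{\centering\Large}
\subsectionfont{\large}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title{\large\bf CONSTRAINT PREFERENCES:\\ INATTENTION WITHOUT POSTERIOR SEPARABILITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{mud26} shows that strict rational inattention with a uniformly posterior-separable cost yields maxmin preferences over Bregman balls. We remove the separability assumption. At a given reference belief, a divergence is the unit cost of a Blackwell-monotone technology if and only if it is symmetric to first order. Across reference beliefs, sequential optimality bounds the asymmetry of belief sets, and we find the exact bounds. The translates of a convex body $K$ come from one sequentially optimal cost if and only if $-(\log 2)K\subseteq K$. If the cost must also generate every dilation of $K$, the constant becomes $0.7569\ldots$. The same constants govern small neighborhoods whose shape varies with the reference belief. In particular, for every smooth nondegenerate divergence, one such cost generates all its small balls with centers in a given compact set of full-support beliefs.
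\end{abstract}

\section{Introduction}

A decision maker who distrusts a probabilistic model often guards against every model close to it. The resulting \emph{constraint preferences} \citep{hs01} are maxmin preferences \citep{gs89}, and their predictions depend on what ``close'' means. \citet[Theorem 1]{mud26} derives a notion of closeness from the cost of information. The \emph{unit cost} of a posterior is the least cost of an experiment per unit probability of reaching that posterior, and a \emph{strictly rationally inattentive} individual entertains the posteriors whose unit cost is within her capacity. If the cost is uniformly posterior-separable with a differentiable generator, these posteriors form a Bregman ball. Many neighborhoods in common use, such as total-variation, Wasserstein, $\chi^2$, and contamination neighborhoods, are not defined by Bregman divergences. Which constraint preferences can inattention explain once the functional form of the cost is left free?

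Our first result answers this question at a given reference belief. Theorem \ref{thm:one} shows that a divergence is the unit cost of some Blackwell-monotone cost if and only if its slopes at the reference belief are equal in opposite directions. No smoothness or finiteness is assumed.

The strength of Mudekereza's theorem, however, is that one technology serves all reference beliefs. We therefore keep the economic property that motivates uniform posterior separability: acquiring information in stages cannot save money. We call monotone costs with this property \emph{sequential}. Theorem \ref{thm:fixed} considers neighborhoods $p+rK$ with reference belief $p$, radius $r$, and convex shape $K$. With three or more states, uniform posterior separability delivers them only if $K$ is a centered ellipsoid. Sequential costs deliver a much larger class:
\begin{center}
\begin{tabular}{ll}
\hline
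One sequential cost generates $p+rK$ for & if and only if\\
\hline
all $p$ and one radius $r$ & $-(\log 2)K\subseteq K$\\
all $p$ and all radii $r$ & $-\theta^*K\subseteq K$\\
\hline
\end{tabular}
\end{center}
Here $\theta^*=\min_{1<\beta\le2}(\beta-1)^{1-1/\beta}\approx0.757$. The constant $\log2$ is a half-life. While an individual waits for rare news in one direction, her belief drifts in the other. Any belief that the drift reaches with probability at least one half is no more expensive, per unit probability, than the news itself.

Theorem \ref{thm:var} shows that both thresholds persist for small neighborhoods whose shape depends on $p$. Small balls of a smooth divergence are nearly symmetric, so they clear both thresholds. At small radii and away from the boundary of the simplex, the equivalence between inattention and constraint preferences thus extends from Bregman divergences to all smooth nondegenerate divergences.

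The theory still excludes familiar models. With three or more states, small contamination neighborhoods have no sequential foundation. If the foundation must hold at every full-support reference belief, Pearson's $\chi^2$ balls have one, whereas Hellinger and reverse-entropy balls do not.

\par\noindent\textit{--- Related literature}: The closest work is \citet{mud26}, from which we take unit cost, strict rational inattention, and the use of binary experiments with one rare signal. That paper also obtains primal Bregman balls from a reversed posterior-separable cost. \citet{z20} and \citet{bz25} show that monotonicity and subadditivity characterize the costs that result from sequential cost minimization; our sequential costs are defined by these two conditions for finite experiments. \citet{bz25} also prove that such a cost is uniformly posterior-separable under a local differentiability condition, which we do not impose. Those papers study the costs themselves, whereas we ask which belief sets they induce.

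The drift of beliefs in the absence of news is standard in models of Poisson learning \citep{cm19,z22}, and \citet{hw23} price belief jumps by a divergence. Our index of symmetry is the classical Minkowski coefficient \citep[see][]{bf08}. \citet{melo26} also combines inattention with divergence-based ambiguity, but takes the ambiguity as given.

\par\noindent\textit{--- Outline}. Section \ref{sec:frame} sets up the model. Section \ref{sec:one} treats one reference belief, and Section \ref{sec:shape} lets it vary. Section \ref{sec:app} contains the applications, and Section \ref{sec:conc} records what remains open. Proofs are collected in Appendix \ref{app}.

\section{Framework}\label{sec:frame}

Let $S$ be a finite state space with $|S|\ge2$, let $\Delta$ be its probability simplex, and let $\Delta^\circ$ be the set of full-support beliefs. Differences of beliefs lie in $T:=\{v\in\R^S:\sum_sv(s)=0\}$, which carries a Euclidean norm $|\cdot|$. Topological notions are relative to $T$ or to the affine hull of $\Delta$.

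\subsection{Constraint rules}

A \emph{divergence} is a map $D(\cdot\|\cdot)$ with values in $[0,\infty]$ such that $D(\cdot\|p)$ is convex and lower semicontinuous on $\Delta$ and vanishes at $p$. A constraint preference ranks acts by their lowest expected utility over a ball $\{q:D(q\|p)\le r\}$. Only the belief set matters below. A \emph{constraint rule} on an open set $U\subseteq\Delta^\circ$ assigns a belief set $P(p)\subseteq\Delta$ to each reference belief $p\in U$.

\subsection{Information costs}

We identify an experiment with the finitely supported distribution $\nu$ of posteriors that it induces. Its mean $\bar\nu$ is the prior. A \emph{cost} assigns a value $C(\nu)\in[0,\infty]$ to each experiment, with $C(\delta_p)=0$ for all $p$. The unit cost of $q\in\Delta$ at $p\in\Delta^\circ$ is
\[
\kappa(q|p):=\inf\Big\{\frac{C(\nu)}{\nu(q)}:\ \bar\nu=p,\ \nu(q)>0\Big\}.
\]

\begin{definition}[Sequential cost]
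A cost is \emph{monotone} if garbling an experiment never raises its cost. It is \emph{sequential} if it is monotone and, for all experiments $\nu_1,\dots,\nu_k$ and positive weights $a_j$ summing to one,
\begin{equation}\label{eq:sub}
C\Big(\sum_ja_j\nu_j\Big)\le C\Big(\sum_ja_j\delta_{\bar\nu_j}\Big)+\sum_ja_jC(\nu_j).
\end{equation}
\end{definition}

The right side of \eqref{eq:sub} is the expected cost of first reaching the interim belief $\bar\nu_j$ and then running $\nu_j$. A \emph{uniformly posterior-separable} cost has the form $C_G(\nu):=\E_\nu[G]-G(\bar\nu)$ with $G$ convex. It is monotone and satisfies \eqref{eq:sub} with equality. \citet[Theorem 1]{mud26} proves that, if $G$ is differentiable at $p\in\Delta^\circ$, its unit cost is the Bregman divergence
\begin{equation}\label{eq:breg}
\kappa(q|p)=G(q)-G(p)-\nabla G(p)\cdot(q-p).
\end{equation}

\begin{definition}[Generated rule]
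A cost \emph{generates} the rule $P$ on $U$ if there is a capacity $\eta>0$ such that $P(p)=\{q\in\Delta:\kappa(q|p)\le\eta\}$ for every $p\in U$.
\end{definition}

Thus a generated rule is strictly rationally inattentive at every reference belief in $U$, with the same cost and the same capacity. When one cost generates several rules, each rule has its own capacity.

\section{Rational Inattention at One Reference Belief}\label{sec:one}

For a divergence $D$, a belief $p\in\Delta^\circ$, and a direction $v\in T$, define
\[
N_p(v):=\lim_{t\downarrow0}\frac{D(p+tv\|p)}{t}\in[0,\infty].
\]

\begin{theorem}[Unit costs]\label{thm:one}
Fix a divergence $D$ and $p\in\Delta^\circ$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\kappa(\cdot|p)=D(\cdot\|p)$ for some monotone cost.
\item[(ii)] $\kappa(\cdot|p)=D(\cdot\|p)$ for some sequential cost.
\item[(iii)] $N_p(v)=N_p(-v)$ for every $v\in T$.
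\end{enumerate}
If $D(\cdot\|p)$ is finite, the cost in (ii) can be taken to be finite.
\end{theorem}

Condition (iii) holds whenever $D(\cdot\|p)$ is differentiable at $p$, since then $N_p=0$. This covers dual and primal Bregman divergences. It also holds for every norm distance. It fails for the contamination index $\max_s\{1-q(s)/p(s)\}$ unless $p=(1/2,1/2)$.

If (iii) holds at every $p$, applying the theorem prior by prior gives one monotone cost with $\kappa=D$ everywhere. Monotonicity alone therefore says little about belief sets: if $D(\cdot\|p)$ is finite near $p$, then $D^2$ satisfies (iii) and has the same balls. The cost assembled prior by prior need not be sequential, and this is where restrictions on belief sets come from.

\section{Information Technologies and the Shape of Belief Sets}\label{sec:shape}

\subsection{The cost of no news}

The following inequality links unit costs at different reference beliefs. Write $F'(x;v)$ for the one-sided derivative of $F$ at $x$ in direction $v$.

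\begin{lemma}[No-news inequality]\label{lem:news}
Let $C$ be sequential, $p\in\Delta^\circ$, and $F:=\kappa(\cdot|p)$. Then $F$ is convex and $F(p)=0$. If $x\in\Delta^\circ$, $y\in\Delta$, and both $F(x)$ and $\kappa(y|x)$ are finite, then $F(y)$ is finite and
\begin{equation}\label{eq:news}
F'(x;x-y)\le F(x)+\kappa(y|x).
\end{equation}
\end{lemma}

An individual who has reached $x$ can move away from $y$ by looking for a rare signal that leads to $y$ and not finding it. The term $\kappa(y|x)$ pays for the search. The term $F(x)$ replaces the probability lost when the signal does arrive.

\subsection{Fixed shapes}

A \emph{shape} is a compact convex set $K\subset T$ with $0$ in its interior. Its gauge is $\|v\|_K:=\min\{t\ge0:v\in tK\}$, and its \emph{balance} is
\[
\theta(K):=\max\{\theta\ge0:-\theta K\subseteq K\}=\min_{v\ne0}\frac{\|-v\|_K}{\|v\|_K}\in(0,1].
\]
For $\beta\in(1,2]$, put $\theta_\beta:=(\beta-1)^{1-1/\beta}$. This is minimized at the root $\gamma\approx1.278$ of $\gamma+\log(\gamma-1)=0$. Let
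\[
\theta^*:=\theta_\gamma=e^{1-\gamma}\approx0.757.
\]

\begin{theorem}[Fixed shapes]\label{thm:fixed}
Let $K$ be a shape and let $P_r(p):=(p+rK)\cap\Delta$ for $p\in\Delta^\circ$. In (i) and (iii), fix any $r>0$ such that $p+rK\subset\Delta^\circ$ for some $p$.
\begin{enumerate}
\item[(i)] Some sequential cost generates $P_r$ if and only if $\theta(K)\ge\log2$.
\item[(ii)] A single sequential cost generates $P_r$ for all $r>0$ if and only if $\theta(K)\ge\theta^*$.
\item[(iii)] If $|S|\ge3$, some uniformly posterior-separable cost generates $P_r$ if and only if $K$ is an ellipsoid centered at $0$.
\end{enumerate}
\end{theorem}

Under a sequential cost, belief sets may have corners, flat faces, and some asymmetry. What they cannot do is extend more than $1/\log2\approx1.44$ times as far in one direction as in the opposite one. If changes in the radius are attributed to changes in capacity alone, the limit is $1/\theta^*\approx1.32$. The technology that attains it has unit cost $\|q-p\|_K^\gamma$.

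\subsection{Variable shapes and smooth divergences}

Most neighborhoods change shape with the reference belief. Call a family of shapes $(K_p)_{p\in U}$ \emph{Lipschitz} if its gauges $\|\cdot\|_p$ satisfy, for some constant $M$,
\begin{equation}\label{eq:lip}
\|v\|_p\le(1+M|z-p|)\,\|v\|_z\qquad\forall p,z\in U,\ v\in T.
\end{equation}
Call a divergence \emph{smooth and nondegenerate} if it is $C^3$ near the diagonal of $\Delta^\circ\times\Delta^\circ$ and the Hessian of $D(\cdot\|p)$ at $p$ is positive definite on $T$ for each $p\in\Delta^\circ$.

\begin{theorem}[Variable shapes]\label{thm:var}
Let $U$ be a nonempty open set whose closure lies in $\Delta^\circ$. In (i) and (ii), let $(K_p)_{p\in U}$ be Lipschitz, $\theta:=\inf_{p\in U}\theta(K_p)$, and $P_r(p):=(p+rK_p)\cap\Delta$.
\begin{enumerate}
\item[(i)] If $\theta>\log2$, then for every sufficiently small $r>0$ some sequential cost generates $P_r$. If $\theta<\log2$, then for every sufficiently small $r>0$ none does.
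\item[(ii)] If $\theta>\theta^*$, a single sequential cost generates $P_r$ for all sufficiently small $r>0$. If $\theta<\theta^*$, no such cost exists.
\item[(iii)] For every smooth and nondegenerate divergence $D$, a single sequential cost generates the rule $p\mapsto\{q:D(q\|p)\le r\}$ on $U$ for all sufficiently small $r>0$, with capacity $r^{\gamma/2}$.
\end{enumerate}
\end{theorem}

Part (iii) applies to all $\phi$-divergences with $\phi\in C^3$ and $\phi''(1)>0$, including both orders of relative entropy. Its costs, like all those constructed for Theorems \ref{thm:fixed} and \ref{thm:var}, are finite. The impossibility statements allow infinite costs.

The constructions take a supremum of costs $C_G$. Each generator $G$ must price one excluded posterior above the capacity without doing so to any admissible posterior at any reference belief. For a fixed shape, functions of one linear statistic suffice. For variable shapes, such a function may overcharge at another reference belief where the statistic has the same value but the neighborhood is larger. Lemma \ref{lem:local} solves this problem by flattening the generator away from its own reference belief.

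\section{Applications}\label{sec:app}

\subsection{Metric and contamination neighborhoods}

Total-variation and first-order Wasserstein distances on a finite state space are norms of $q-p$. Their unit balls have balance one, so by Theorem \ref{thm:fixed}(ii) one sequential cost generates all their balls at all full-support reference beliefs. These unit balls are polytopes. Hence, for $|S|\ge3$, no uniformly posterior-separable cost does so.

Contamination neighborhoods behave differently, because they let an unlikely state gain much more probability than it can lose.

\begin{corollary}\label{cor:cont}
Let $U$ be as in Theorem \ref{thm:var} and $P_r(p):=(1-r)p+r\Delta$. If $|S|\ge3$, then for every sufficiently small $r>0$ no sequential cost generates $P_r$ on $U$.
\end{corollary}

\subsection{Power divergences}

Theorem \ref{thm:var}(iii) keeps reference beliefs away from the boundary of the simplex. This restriction cannot be dropped. Consider the power divergences of \citet{cr84},
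\[
D_\alpha(q\|p):=\sum_sp(s)\,\phi\Big(\frac{q(s)}{p(s)}\Big),\qquad \phi(1)=\phi'(1)=0,\quad\phi''(t)=t^{\alpha-2}.
\]
Up to scale, $\alpha=2,1,\frac12,0,-1$ give Pearson's $\chi^2$, relative entropy, squared Hellinger distance, reverse relative entropy, and Neyman's $\chi^2$.

\begin{proposition}\label{prop:power}
Let $|S|\ge3$ and $\alpha\le2$. Fix $r>0$, let $P(p):=\{q:D_\alpha(q\|p)\le r\}$, and suppose $P(p)\neq\Delta$ for some $p\in\Delta^\circ$. Some sequential cost generates $P$ on all of $\Delta^\circ$ if and only if $\alpha\ge1$.
\end{proposition}

Relative entropy is thus the borderline case. When $\alpha<1$, an almost impossible state can be given a fixed positive probability within capacity. Looking for that state and not finding it then makes the state cheap to rule out, which the divergence does not allow. In particular, the reversed cost by which \citet{mud26} obtains primal entropy balls ($\alpha=0$) cannot be replaced on $\Delta^\circ$ by any sequential cost.

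\section{Conclusion}\label{sec:conc}

The Bregman geometry of strict rational inattention comes from uniform posterior separability. Sequential optimality by itself allows far more. For neighborhoods of fixed shape, its only implication is a lower bound on balance, equal to $\log2$ for one radius and $\theta^*$ for all radii.

We have not characterized arbitrary constraint rules. For variable shapes, our results concern small radii and leave open the cases $\theta=\log2$ and $\theta=\theta^*$. Proposition \ref{prop:power} does not cover $\alpha>2$.

\appendix
\section{Appendix: Proofs}\label{app}

For $p\in\Delta^\circ$, $q\ne p$, and $h>0$ with $p-h(q-p)\in\Delta$, let
\[
\nu^h_{p,q}:=\frac h{1+h}\,\delta_q+\frac1{1+h}\,\delta_{p-h(q-p)}.
\]
Pooling all posteriors other than $q$ is a garbling. So every monotone cost satisfies
\begin{equation}\label{eq:binary}
\kappa(q|p)=\inf_h\frac{1+h}{h}\,C(\nu^h_{p,q}).
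\end{equation}
For a nonempty family $\mathcal G$ of finite convex functions on $\Delta$, put $C_{\mathcal G}:=\sup_{G\in\mathcal G}C_G$. This cost is sequential, since monotonicity and \eqref{eq:sub} pass to suprema \citep[cf.][]{bz25}. A \emph{support} of a convex function at a point is an affine minorant that agrees with it there.

\subsection{Proofs from Section \ref{sec:one}}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Write $D:=D(\cdot\|p)$. By convexity, $N_p(v)=\inf_tD(p+tv)/t$. Clearly (ii) implies (i).

Assume (i) and fix $v\ne0$. For $s,t>0$ with $p+tv,\ p-sv\in\Delta$, let
\[
w(s,t):=\frac{s+t}{st}\,C\Big(\frac s{s+t}\delta_{p+tv}+\frac t{s+t}\delta_{p-sv}\Big).
\]
By \eqref{eq:binary}, $D(p+tv)/t=\inf_sw(s,t)$ and $D(p-sv)/s=\inf_tw(s,t)$. Hence $N_p(v)$ and $N_p(-v)$ both equal $\inf_{s,t}w(s,t)$, which gives (iii).

Assume (iii). Let $\mathcal G$ consist of the functions $A^+=\max\{A,0\}$, where $A$ is affine and $A\le D$ on $\Delta$. Put $C:=C_{\mathcal G}$. Then $C(\nu)\le\E_\nu[D]$, so $C$ is finite if $D$ is. Each such $A$ has $A(p)\le0$, and their supremum is $D$. Therefore $C(\nu)\ge\nu(q)D(q)$ whenever $\bar\nu=p$, so $\kappa(\cdot|p)\ge D$.

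For the reverse inequality, let $q=p+v\neq p$. Since $A(p)\le0$, at most one of $A(q)$ and $A(p-hv)$ is positive. Thus
\[
\kappa(q|p)\le\frac{1+h}h\,C(\nu^h_{p,q})\le\max\Big\{D(q),\frac{D(p-hv)}h\Big\}.
\]
As $h\downarrow0$, the second entry tends to $N_p(-v)=N_p(v)\le D(q)$. This gives (ii).
\end{proof}

\subsection{Proofs from Section \ref{sec:shape}: necessity}

\begin{proof}[Proof of Lemma \ref{lem:news}]
By \eqref{eq:sub}, $C$ is convex on experiments with a common prior. The experiment $\delta_p$ gives $F(p)=0$. Let $q=\lambda_1q_1+\lambda_2q_2$ be a proper convex combination, and let $\nu_i$ have mean $p$ and $\nu_i(q_i)>0$. Run $\nu_i$ with probability $c\lambda_i/\nu_i(q_i)$, where $c$ makes these numbers sum to one. Pool the outcome $q_1$ of $\nu_1$ with the outcome $q_2$ of $\nu_2$. This produces $q$ with probability at least $c$, at cost at most $c\sum_i\lambda_iC(\nu_i)/\nu_i(q_i)$. Hence $F$ is convex.

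Next, take an experiment with mean $p$ that can produce $x$. Whenever it does, run a further experiment $\nu$ with mean $x$. Applying \eqref{eq:sub} and taking the infimum over the first experiment gives
\begin{equation}\label{eq:comp}
F(q)\le\frac{F(x)+C(\nu)}{\nu(q)}\qquad\text{whenever }\nu(q)>0.
\end{equation}
In particular, $F(y)<\infty$.

Inequality \eqref{eq:news} is trivial if $y=x$. Otherwise, the ratio $\frac{1+h}hC(\nu^h_{x,y})$ is nondecreasing in $h$. Indeed, for $h'<h$, one obtains $\nu^{h'}_{x,y}$ by running $\nu^h_{x,y}$ with probability $\nu^{h'}_{x,y}(y)/\nu^h_{x,y}(y)$, doing nothing otherwise, and pooling the outcomes other than $y$. By \eqref{eq:binary}, the ratio tends to $\kappa(y|x)$ as $h\downarrow0$. Taking $\nu=\nu^h_{x,y}$ in \eqref{eq:comp} now gives
\[
F(x+h(x-y))\le(1+h)F(x)+h\,\kappa(y|x)+o(h).\qedhere
\]
\end{proof}

For each rule considered below, a compact segment in $U$ can be divided into finitely many steps, each ending in the belief set of its starting point. If a sequential cost generates the rule, Lemma \ref{lem:news} therefore makes $\kappa(\cdot|p)$ finite on every such segment that starts at $p$.

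\begin{proof}[Proof of necessity in parts (i) and (ii) of Theorems \ref{thm:fixed} and \ref{thm:var}]
For Theorem \ref{thm:fixed}, set $U=\Delta^\circ$ and $K_p=K$. Given $p\in U$, write $\vartheta:=\theta(K_p)$ and choose $v$ with $\|v\|_p=1$ and $\|-v\|_p=\vartheta$.

\medskip\noindent\emph{One radius.} Suppose $\vartheta<\log2$. Choose $\vartheta'\in(\vartheta,\log2)$ and $\tau\in(1,(\log2)/\vartheta')$. For $s\in[0,\tau]$, put $x_s:=p+srv$ and $y_s:=x_s-rv/\vartheta'$. We may assume that $x_s\in U$ and $y_s\in P_r(x_s)$ for all these $s$. In Theorem \ref{thm:var} this holds for all small $r$, by \eqref{eq:lip}. In Theorem \ref{thm:fixed} it holds if we take $p$ with $p+rK\subset\Delta^\circ$ and $\tau$ close to $1$.

Suppose a sequential cost generates $P_r$ with capacity $\eta$. The function $f(s):=\kappa(x_s|p)$ is finite, convex, and nonnegative, with $f(0)=0$. It is therefore continuous on $[0,\tau)$. By \eqref{eq:news}, its right derivative satisfies $f'\le\vartheta'(f+\eta)$. Hence $f(s)\le\eta(e^{\vartheta's}-1)\le\eta$ for $s<\tau$. But $x_s\notin P_r(p)$ when $s>1$, a contradiction.

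\medskip\noindent\emph{All radii.} Suppose one sequential cost generates $P_r$, with capacity $\eta(r)>0$, for all small $r$. We show that $\vartheta\ge\theta^*$. Let $f(s):=\kappa(p+sv|p)$. For small $s<s'$ we have $f(s)\le\eta(s)<f(s')<\infty$. Since $f$ is convex, it is continuous at $s$, and so $f(s)=\eta(s)$.

Fix $c\ge1$ and $\vartheta'>\vartheta$. For small $s$, the belief $x=p+sv$ satisfies $x-csv/\vartheta'\in P_{cs}(x)$. So \eqref{eq:news} gives
\[
\frac c{\vartheta'}\,sf'(s)\le f(s)+f(cs).
\]
Let $\beta:=\limsup_{s\downarrow0}sf'(s)/f(s)$. Convexity gives $\beta\ge1$. Taking $c=1$ and $\vartheta'\downarrow\vartheta$ gives $\beta\le2\vartheta\le2$. Integrating $f'/f$ from $s$ to $cs$ shows that $\limsup_{s\downarrow0}f(cs)/f(s)\le c^\beta$. Therefore
\[
\vartheta\ge\frac{\beta c}{1+c^\beta}\qquad\forall c\ge1.
\]
If $\beta=1$, let $c\to\infty$ to get $\vartheta\ge1$. Otherwise take $c=(\beta-1)^{-1/\beta}\ge1$ to get $\vartheta\ge\theta_\beta\ge\theta^*$.
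\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(iii)]
By \eqref{eq:breg}, quadratic generators give all centered ellipsoids. Conversely, suppose $C_G$ generates $P_r$ with capacity $\eta$, and let $p_0+rK\subset\Delta^\circ$. The convex function $G$ is differentiable almost everywhere. So, for almost every $p$ near $p_0$,
\[
G(p+v)-G(p)-\nabla G(p)\cdot v=\eta\qquad\forall v\in\partial(rK).
\]
Convolution with a smooth probability density of small support preserves this identity. We may thus assume that $G$ is smooth and convex near $p_0+rK$ and that the identity holds for all $p$ near $p_0$.

Put $H(v):=G(p_0+v)-G(p_0)-\nabla G(p_0)\cdot v$ and $Q:=\nabla^2G(p_0)$. Differentiating the identity in $p$ gives $\nabla H(v)=Qv$ on $\partial(rK)$. Since $\dim T\ge2$, this boundary is connected by Lipschitz paths, so $H(v)-\frac12v\cdot Qv$ is constant on it. As $H=\eta$ there, $v\cdot Qv$ is also constant there. The constant is positive, because $v\cdot Qv=v\cdot\nabla H(v)\ge H(v)=\eta$. Hence $K$ is a centered ellipsoid.
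\end{proof}

\subsection{Proofs from Section \ref{sec:shape}: sufficiency}

\begin{lemma}\label{lem:env}
Let $\mathcal G$ be a nonempty, uniformly equicontinuous family of convex functions on $\Delta$. Then $C_{\mathcal G}$ is finite. It generates a rule $P$ on $U$ with capacity $\eta$ if the following hold for every $p\in U$.
\begin{enumerate}
\item[(a)] Every $G\in\mathcal G$ has a support $A$ at $p$ with $G-A\le\eta$ on $P(p)$.
\item[(b)] For each $q\in\Delta\setminus P(p)$, some $G\in\mathcal G$ has a support $A$ at $p$ with $G(q)-A(q)>\eta$.
\item[(c)] If $q\in P(p)$ and $t\in(0,1)$, then $p+t(q-p)\in P(x)$ for all $x$ near $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The members of $\mathcal G$ have uniformly bounded oscillation, so $C_{\mathcal G}$ is finite. In case (b), every $\nu$ with mean $p$ satisfies $C_{\mathcal G}(\nu)\ge\E_\nu[G-A]\ge\nu(q)(G-A)(q)$. So $\kappa(q|p)>\eta$.

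Now let $q\in P(p)\setminus\{p\}$ and $t\in(0,1)$. By (c), for small $h$ the belief $x=p-h(q-p)$ has $q_t:=p+t(q-p)\in P(x)$. For $G\in\mathcal G$, take the support $A$ at $x$ given by (a). Then
\[
C_G(\nu^h_{p,q})\le\E_{\nu^h_{p,q}}[G-A]=\frac h{1+h}(G-A)(q),\qquad (G-A)(q_t)\le\eta.
\]
Supports at points near the interior point $p$ have uniformly bounded slopes. The functions $G-A$ therefore share a modulus of continuity $\omega$ that does not depend on $t$ or $h$. Hence $\kappa(q|p)\le\eta+\omega(|q-q_t|)$. Let $t\uparrow1$.
\end{proof}

Condition (c) holds in every use below. In each case $P(p)$ is a sublevel set, at a positive level, of a function that is convex in $q$, vanishes at $q=p$, and is continuous in $p$.

We next record the one-dimensional generators that we need. For a convex $g:\R\to\R$ and $\lambda\in\partial g(t)$, let
\[
R(t,\lambda,u):=g(t+u)-g(t)-\lambda u.
\]
Call $g$ a \emph{profile} if it has the following three properties.
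\begin{itemize}
\item It vanishes on $(-\infty,0]$.
\item For some $t_0\in(0,1)$ and $\Lambda\in[1,2]$, it equals $1+\Lambda(t-1)$ on $[t_0,\infty)$.
\item $g'(t)\ge4t$ for all small $t>0$.
\end{itemize}

\begin{lemma}\label{lem:prof}
\begin{enumerate}
\item[(a)] For $b\in[\log2,1)$ there is a Lipschitz convex $g\ge0$ with $g(0)=0$ and $g(1)=1$ such that $R\le1$ whenever $u\in[-1/b,1]$. For $u\in(-1/b,1]$, equality requires $(t,\lambda,u)=(0,0,1)$. If $b>\log2$, then $g$ is a profile.
\item[(b)] For $\beta\in(1,2)$, the function $g(t)=(t^+)^\beta$ satisfies $R\le\max\{u,-\theta_\beta u\}^\beta$.
\item[(c)] For $\theta>\theta^*$ there is a profile with $\Lambda=\gamma$ such that $R\le\max\{u,-\theta u\}^\gamma$. For $u\ne0$, equality requires $(t,\lambda,u)=(0,0,1)$. Moreover, $R\le a|u|^\beta$ and $g'(t)\le a\beta|t|^{\beta-1}$ for some $a>0$ and $\beta\in(\gamma,2)$.
\end{enumerate}
\end{lemma}

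\begin{proof}
(a) The function $e^{bt}(1+b(1-t))$ increases strictly on $[0,1]$, from $1+b<2$ to $e^b\ge2$. Let $t_0$ be the point where it equals $2$, so that $t_0<1$ if $b>\log2$. Put $\Lambda:=be^{bt_0}\le2b$. Define $g$ to be $0$ on $(-\infty,0]$, $e^{bt}-1$ on $[0,t_0]$, and $1+\Lambda(t-1)$ on $[t_0,\infty)$. Values and slopes match at $t_0$, so $g$ is convex. Also $\Lambda\ge g(1)-g(0)=1$.

Since $R$ is convex in $u$ and vanishes at $u=0$, it suffices to examine the endpoints. Let $u=-1/b$. For $t<0$ we have $R=0$. For $t\in[0,t_0]$ we have $t+u<0$ and $\lambda\le b(1+g(t))$, so $R=\lambda/b-g(t)\le1$. For $t\ge t_0$, $R$ is nonincreasing in $t$. Now let $u=1$. Then $R=g(t+1)<1$ for $t<0$, $R=1-\lambda$ for $t=0$, and $R\le\Lambda-b<1$ for $t>0$.

(b) The second derivative $g''$ decreases on $(0,\infty)$. So for $u>0$, $R$ is largest at $t=0$, where it equals $u^\beta$. For $u=-L<0$, $R$ vanishes when $t\le0$ and is nonincreasing in $t$ on $[L,\infty)$. On $[0,L]$ it equals $\beta t^{\beta-1}L-t^\beta$. This is largest at $t=(\beta-1)L$, where it equals $(\theta_\beta L)^\beta$.

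(c) For $\beta\in(\gamma,2)$, put $t_0:=(1-1/\gamma)/(1-1/\beta)<1$ and $a:=\gamma/(\beta t_0^{\beta-1})$. Let $g(t):=a(t^+)^\beta$ for $t\le t_0$ and $g(t):=1+\gamma(t-1)$ for $t\ge t_0$. This is a $C^1$ profile whose second derivative is at most that of $a(t^+)^\beta$. With (b), this gives the last sentence of (c).

Let $u>0$. On $(0,\infty)$, $g''$ is nonincreasing, and it decreases strictly on $(0,t_0)$. So $R\le g(u)$, with equality only at $t=0$. The ratio $g(u)/u^\gamma$ increases on $(0,t_0]$, and beyond $t_0$ the function $g$ is the tangent to $u^\gamma$ at $1$. So $g(u)\le u^\gamma$, with equality only at $u=1$.

Let $u=-L<0$. Then $R\le\min\{a(\theta_\beta L)^\beta,\gamma L\}$. The second bound is below $(\theta L)^\gamma$ once $L$ exceeds some $L_0$ that does not depend on $\beta$. For $L\le L_0$, the first is at most $a\theta_\beta^\beta L_0^{\beta-\gamma}L^\gamma$. As $\beta\downarrow\gamma$, the coefficient tends to $(\theta^*)^\gamma<\theta^\gamma$. Choose $\beta$ close to $\gamma$.
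\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:fixed}(i) and (ii)]
Let $\mathcal G$ consist of the functions $q\mapsto g(\ell(q-p))$, where $p\in\Delta^\circ$ and $\ell$ is linear with $\ell\le1$ on $K$. For (i), take $g$ from Lemma \ref{lem:prof}(a) with $b=\log2$, after rescaling $K$ so that $r=1$. For (ii), take $g(t)=(t^+)^\gamma$. In both cases the family is uniformly Lipschitz on $\Delta$. Put $\eta:=g(r)$.

If $v\in rK$, then $-r/\theta(K)\le\ell(v)\le r$. So Lemma \ref{lem:prof} gives condition (a) of Lemma \ref{lem:env}. If $q-p\notin rK$, separation gives an admissible $\ell$ with $\ell(q-p)>r$. The corresponding generator has the support $0$ at $p$ and exceeds $\eta$ at $q$. This is condition (b).
\end{proof}

For variable shapes we modify these generators. Fix a profile $g$. Its convex conjugate $g^*$ is finite and continuous on $[0,\Lambda]$ and infinite elsewhere. Put $w(\lambda):=\lambda(\Lambda-\lambda)$, which lies in $[0,1]$ for $\lambda\in[0,\Lambda]$. For $\eps\in(0,1/4]$ and a linear $\ell$ on $T$ of norm at most one, define
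\begin{equation}\label{eq:G}
G_{\ell,\eps}(x):=\max_{\lambda\in[0,\Lambda]}\big\{\lambda\ell(x)-g^*(\lambda)+\eps w(\lambda)|x|\big\},\qquad x\in T.
\end{equation}
This function is convex and $3$-Lipschitz. It vanishes at $0$, and $G_{\ell,\eps}\ge g\circ\ell\ge0$.

For each $x$, fix a maximizer $\lambda$ in \eqref{eq:G}. Let $e:=x/|x|$, with $e:=0$ if $x=0$. Put
\[
\mu:=\eps|x|,\qquad t:=\ell(x)+\mu(\Lambda-2\lambda).
\]
The first-order condition for $\lambda$ is $t\in\partial g^*(\lambda)$, that is, $\lambda\in\partial g(t)$. The function
\[
A_x(y):=\lambda\ell(y)-g^*(\lambda)+\eps w(\lambda)\,e\cdot y
\]
is a support of $G_{\ell,\eps}$ at $x$. For $v\in T$, write $u:=\ell(v)$ and $\Gamma:=G_{\ell,\eps}(x+v)-A_x(x+v)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] $\Gamma\le R(t,\lambda,u)+6\eps|v|$ and $\Gamma\le6|v|$. If $\mu>0$, then $\Gamma\le|v|^2/\mu$.
\item[(b)] Consider a sequence of tuples $(\eps,\ell,x,v)$ with $\eps\to0$, $v$ bounded, $(t,\lambda,u)\to(0,0,1)$, and $\liminf\Gamma\ge1$. Then eventually $\Gamma\le1+\Lambda(u-1)-\mu/2$.
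\item[(c)] For the profile of Lemma \ref{lem:prof}(c), $\Gamma\le c|v|^\beta$, where $c$ depends only on the profile.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y:=x+v$ and let $\lambda'$ be a maximizer in \eqref{eq:G} at $y$. Put
\[
n:=|y|-e\cdot y,\qquad u':=u+\eps(\Lambda-\lambda-\lambda')\,e\cdot v.
\]
Then $|u'-u|\le2\eps|v|$ and $0\le n\le2|v|$. If $x\ne0$, the inequality $2|x||y|\le|x|^2+|y|^2$ also gives $n\le|v|^2/(2|x|)$. Using $e\cdot y=|x|+e\cdot v$ and $w(\lambda')-w(\lambda)=(\lambda'-\lambda)(\Lambda-\lambda-\lambda')$, we obtain the identity
\[
\Gamma=(\lambda'-\lambda)(t+u')-g^*(\lambda')+g^*(\lambda)-\mu(\lambda'-\lambda)^2+\eps w(\lambda')n.
\]
We have $\lambda t-g^*(\lambda)=g(t)$, and $\lambda's-g^*(\lambda')\le g(s)$ for both $s=t+u'$ and $s=t$. Hence
\begin{equation}\label{eq:key}
\Gamma\le\min\big\{R(t,\lambda,u'),\,(\lambda'-\lambda)u'\big\}-\mu(\lambda'-\lambda)^2+\eps w(\lambda')n.
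\end{equation}

(a) The first bound follows from \eqref{eq:key}, because $R$ is $2$-Lipschitz in $u$. The second holds because $G_{\ell,\eps}$ is $3$-Lipschitz. For the third, maximize over $\lambda'-\lambda$ in \eqref{eq:key}:
\[
\Gamma\le\frac{(u')^2}{4\mu}+\frac{\eps^2|v|^2}{2\mu}\le\Big(\frac9{16}+\frac1{32}\Big)\frac{|v|^2}\mu.
\]

(b) The second entry of the minimum in \eqref{eq:key} gives $\liminf(\lambda'-\lambda)\ge1$. The first entry tends to $g(1)=1$, so $\mu\to0$. It follows that $\eps|y|\to0$ and
\[
\ell(y)=t+u-\mu(\Lambda-2\lambda)\to1.
\]
Eventually $\ell(y)-t_0\ge2\eps|y|$. Since $\lambda't_0-g^*(\lambda')\le g(t_0)$, we then have
\[
G_{\ell,\eps}(y)\le g(t_0)+\lambda'(\ell(y)-t_0)+2\eps|y|(\Lambda-\lambda')\le1+\Lambda(\ell(y)-1).
\]
Also $g^*(\lambda)\le\lambda|t|$, so eventually
\[
A_x(y)\ge\lambda\big(\ell(y)-|t|-2\eps|y|\big)\ge\lambda/2\ge\Lambda t.
\]
The last step is trivial for $t\le0$ and uses $g'(t)\ge4t$ for $t>0$. Subtracting gives $\Gamma\le1+\Lambda(u-1)-\Lambda(\Lambda-2\lambda)\mu$. The claim follows, since $\Lambda\ge1$ and $\lambda\to0$.

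(c) In \eqref{eq:key}, $R(t,\lambda,u')\le a(2|v|)^\beta$. The first-order condition at $y$ gives $\lambda'=g'(t')$ for some $t'$ with $|t'|\le2|y|$. So $w(\lambda')\le2a\beta(2|y|)^{\beta-1}$. If $|x|\le|v|$, use $|y|\le2|v|$ and $n\le2|v|$. If $|x|>|v|$, use $|y|\le2|x|$, $n\le|v|^2/(2|x|)$, and $\beta<2$. In both cases $|y|^{\beta-1}n\le4|v|^\beta$.
\end{proof}

In the remaining proofs of this subsection, the shapes are uniformly comparable to the Euclidean unit ball $B$. After rescaling the norm and enlarging $M$, we assume $2B\subseteq K_p\subseteq MB$. We also use the following fact: if $u$ is bounded and $R(t,\lambda,u)>0$, then $t$ is bounded, because a profile is affine on each side of $[0,1]$.

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:var}(i)]
Take the profile of Lemma \ref{lem:prof}(a) with $b\in(\log2,\theta)$, and put $\eps:=\sqrt r$. Let $\mathcal G$ consist of the functions $q\mapsto G_{\ell,\eps}((q-p)/r)$, where $p\in U$ and $\ell\le1$ on $K_p$. We apply Lemma \ref{lem:env} with $\eta=1$. Condition (b) follows from separation and $G_{\ell,\eps}\ge g\circ\ell$.

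Suppose condition (a) fails along a sequence $r\to0$. Then there are $p$, $\ell$, a belief $z=p+rx\in U$, and $v\in K_z$ with $\Gamma>1$. Here $|v|\le M$, so Lemma \ref{lem:local}(a) gives $\mu\le M^2$. Since $|z-p|=\eps\mu$, \eqref{eq:lip} gives
\[
-(1+M\eps\mu)/\theta\le u\le1+M\eps\mu.
\]
Lemma \ref{lem:local}(a) also gives $\liminf R(t,\lambda,u)\ge1$. Along a subsequence, $(t,\lambda,u)$ converges to a point with $\lambda\in\partial g(t)$, $u\in(-1/b,1]$, and $R\ge1$. By Lemma \ref{lem:prof}(a), that point is $(0,0,1)$. Lemma \ref{lem:local}(b) now gives $\Gamma\le1+2M\eps\mu-\mu/2\le1$ for small $r$, a contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:var}(ii), and of Theorem \ref{thm:var}(iii)]
We prove a common statement. Suppose the shapes $K_p$ have balance at least $\theta>\theta^*$. Let $(k_p)_{p\in U}$ be convex functions on a ball $\rho B$, with $k_p(0)=0$, such that
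\begin{equation}\label{eq:k}
\frac{k_p(v)}{\|v\|_p^\gamma}\to1\ \text{ as $v\to0$, uniformly in $p$},\qquad k_p\le(1+M|z-p|)\,k_z\quad\forall p,z\in U.
\end{equation}
We claim that one sequential cost generates $p\mapsto p+\{k_p\le\eta\}$ with capacity $\eta$, for all small $\eta>0$. Shrink $\rho$ so that $p+\rho B\subset\Delta^\circ$ and $k_p(v)\ge\frac12(|v|/M)^\gamma$ on $\rho B$, for all $p\in U$.

\medskip\noindent\emph{The generators.} Take $p\in U$, a small $v_0\ne0$, and a support $J$ of $k_p$ at $v_0$. Put $r:=\|v_0\|_p$ and $\eps:=\sqrt r$. Every sequence of such data with $r\to0$ has a subsequence along which $K_p$ converges to a shape $K$ with $\theta(K)\ge\theta$, and $v_0/r$ converges to a point $\hat v\in\partial K$. Along it, the convex functions $r^{-\gamma}k_p(r\,\cdot)$ converge locally uniformly to $\|\cdot\|_K^\gamma$. So, along a further subsequence, $r^{-\gamma}J(r\,\cdot)$ converges to a support of $\|\cdot\|_K^\gamma$ at $\hat v$. Such a support has the form $1+\gamma(\hat\ell-1)$, where $\hat\ell$ is linear and $\hat\ell\le1$ on $K$. In particular, $\hat\ell$ has norm at most $1/2$.

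It follows that, for all sufficiently small $r$, we can write
\begin{equation}\label{eq:J}
J(rv)=m\,[1+\gamma(\ell(v)-1)]
\end{equation}
with $m>0$ and $\ell$ linear of norm at most one. Moreover $m/r^\gamma\to1$ uniformly as $r\to0$, and $\ell\to\hat\ell$ along the subsequences above. With the profile of Lemma \ref{lem:prof}(c), define
\[
G(q):=m\,G_{\ell,\eps}((q-p)/r).
\]
Then $G\ge0$ and $G(p)=0$. Since $g(t)\ge1+\gamma(t-1)$, we also have $G(p+v_0)\ge J(v_0)=k_p(v_0)$. The Lipschitz constants $3m/r$ are bounded.

\medskip\noindent\emph{The upper bound.} We show that, for all sufficiently small $r$,
\begin{equation}\label{eq:upper}
m\Gamma\le k_z(rv)\qquad\text{whenever }z=p+rx\in U\text{ and }|rv|\le\rho.
\end{equation}
Suppose this fails along a sequence with $r\to0$. Then $v\ne0$, and eventually $\Gamma\ge\frac14(|v|/M)^\gamma$. We have $\Gamma\le\min\{c|v|^\beta,6|v|\}$ with $1<\gamma<\beta$, so $|v|$ is bounded away from $0$ and $\infty$. The bound $\Gamma\le|v|^2/\mu$ then shows that $\mu$ is bounded. Since $|z-p|=\eps\mu$, \eqref{eq:k} gives
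\begin{equation}\label{eq:viol}
(1+M\eps\mu)\,\Gamma>k_p(rv)/m.
\end{equation}
Pass to a subsequence as above along which $v\to\bar v\ne0$. The right side of \eqref{eq:viol} tends to $\|\bar v\|_K^\gamma>0$. By Lemma \ref{lem:local}(a), along a further subsequence $(t,\lambda,u)$ converges to a point with $u=\hat\ell(\bar v)$ and
\[
R(t,\lambda,u)\ge\|\bar v\|_K^\gamma\ge\max\{u,-\theta u\}^\gamma.
\]
There $R>0$, so $u\ne0$. By Lemma \ref{lem:prof}(c) the point is $(0,0,1)$. In particular $\liminf\Gamma\ge\|\bar v\|_K^\gamma\ge1$. Now Lemma \ref{lem:local}(b), \eqref{eq:J}, $J\le k_p$, and \eqref{eq:viol} give
\[
\Gamma\le\frac{k_p(rv)}m-\frac\mu2<\Gamma+\mu\Big(M\eps\Gamma-\frac12\Big)\le\Gamma
\]
for small $r$. This contradiction proves \eqref{eq:upper}.

\medskip\noindent\emph{The cost.} Fix $\rho_1\in(0,\rho)$ so small that the construction and \eqref{eq:upper} are valid whenever $0<|v_0|\le\rho_1$. Let $\mathcal G$ collect the resulting functions $G$, and let $0<\eta<\frac12(\rho_1/M)^\gamma$. Condition (a) of Lemma \ref{lem:env} follows from \eqref{eq:upper}. If $q\notin p+\{k_p\le\eta\}$, the segment from $p$ to $q$ contains a point $p+v_0$ with $|v_0|\le\rho_1$ and $k_p(v_0)>\eta$. The associated generator satisfies $G(q)\ge G(p+v_0)>\eta$, which gives condition (b). This proves the claim.

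\medskip\noindent\emph{The two cases.} For part (ii), take $k_p:=\|\cdot\|_p^\gamma$, enlarging $M$ if necessary.

For part (iii), we may enlarge $U$ to its convex hull. Put $H(p,v):=D(p+v\|p)$ and $Q_p:=\nabla_v^2H(p,0)$. Take $K_p:=\{v:\frac12v\cdot Q_pv\le1\}$, which has balance one, and $k_p:=H(p,\cdot)^{\gamma/2}$. Taylor's theorem gives the first condition in \eqref{eq:k}. Since $H$ and $\nabla_vH$ vanish at $v=0$ for every $p$, we have $\nabla_pH=O(|v|^2)$ uniformly. So $\nabla_p\log H$ is bounded for small $v\neq0$, which gives the second condition. For small $v\ne0$, the Hessian of $k_p$ is a positive multiple of
\[
\nabla_v^2H-\Big(1-\frac\gamma2\Big)\frac{\nabla_vH\,\nabla_vH^\top}H=Q_p-(2-\gamma)\frac{Q_pvv^\top Q_p}{v\cdot Q_pv}+o(1)\succeq(\gamma-1)Q_p+o(1),
\]
uniformly in $p$. As $k_p$ is $C^1$ at $0$, it is convex on a ball whose radius does not depend on $p$. Finally, by convexity of $D(\cdot\|p)$, for small $r$ its ball of radius $r$ equals $p+\{k_p\le r^{\gamma/2}\}$.
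\end{proof}

\subsection{Proofs from Section \ref{sec:app}}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
The shapes are $K_p=\Delta-p$. Their gauges $\max_s\{-v(s)/p(s)\}$ satisfy \eqref{eq:lip}. Checking the vertices of $\Delta$ gives $\theta(K_p)=\min_sp(s)/(1-p(s))\le1/2<\log2$. Apply Theorem \ref{thm:var}(i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:power}]
\emph{Sufficiency.} Let $1\le\alpha\le2$. Put $\phi_-(t):=\phi(\min\{t,1\})$ and $\psi(c):=\sup_{t\ge0}\{ct-\phi(1+t)\}$ for $c\ge0$. Since $\phi''$ is nonincreasing, $\phi(1+|b-1|)\le\phi(b)$ for $b\ge0$, and $\psi(c)\ge c^2/2$. Since $\alpha\ge1$, both $\psi$ and $\phi(0)$ are finite. For $z\in\Delta^\circ$, $E\subseteq S$, and numbers $c_s\ge0$, define
\[
G(y):=\frac1W\Big[\sum_{s\in E}z(s)\,\phi_-\Big(\frac{y(s)}{z(s)}\Big)+\sum_{s\notin E}c_s\,(z(s)-y(s))^+\Big],\qquad W:=r+\sum_{s\notin E}z(s)\psi(c_s).
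\]
We apply Lemma \ref{lem:env} to the family of all these functions, with $\eta=1$.

Each summand is convex and nonincreasing in $y(s)$, so its largest change over an interval of length $d$ occurs on $[0,d]$. For $s\in E$, distinguish the cases $z(s)\le\sqrt d$ and $z(s)>\sqrt d$. After division by $W$, the change is at most $\max\{\sqrt d\,\phi(0),\phi(0)-\phi_-(\sqrt d)\}/r$. For $s\notin E$, we have $W\ge c_s\sqrt{2rz(s)}$, so the change is at most $\sqrt{d/(2r)}$. Thus the family is uniformly equicontinuous.

For condition (a), fix $a>0$ and $b\ge0$. If $1$ lies weakly between $a$ and $b$, then
\begin{equation}\label{eq:between}
\phi(b)\le a\phi(b/a),
\end{equation}
because the right side increases as $a$ moves away from $b$. We bound the gap at $b$ between each of two functions and its supports at $a$.
\begin{itemize}
\item For $\phi_-$, the gap is at most $a\phi(b/a)$. If $a<1$, this follows from $\phi_-''(t)\le\phi''(t/a)/a$. If $a\ge1$, the gap is $\phi_-(b)$, which is zero or is bounded by \eqref{eq:between}.
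\item For $t\mapsto c(1-t)^+$, the gap is zero unless $1$ lies weakly between $a$ and $b$. In that case it is at most $c|b-1|\le\psi(c)+\phi(b)\le\psi(c)+a\phi(b/a)$.
\end{itemize}
Take $a=x(s)/z(s)$ and $b=y(s)/z(s)$, multiply by $z(s)$, and sum. The resulting support $A$ of $G$ at $x$ satisfies
\[
G(y)-A(y)\le1+\frac{D_\alpha(y\|x)-r}W,
\]
which gives (a).

For condition (b), take $z=p$, $E=\{s:q(s)\le p(s)\}$, and $c_s=\phi'(q(s)/p(s))$ for $s\notin E$. Then $A(y):=W^{-1}\sum_{s\notin E}c_s(p(s)-y(s))$ is a support of $G$ at $p$, and $G(q)-A(q)=1+(D_\alpha(q\|p)-r)/W$. This exceeds one if $q\notin P(p)$.

\medskip\noindent\emph{Necessity.} Let $\alpha<1$, so that $\phi'(0+)=-\infty$ and $\phi'(\infty)<\infty$. Since $D_\alpha\le\phi(0)+\phi'(\infty)$, our assumption gives $r<\phi(0)+\phi'(\infty)$. Suppose a sequential cost generates $P$ with capacity $\eta$.

Let $e_1$ be a vertex of $\Delta$ and let $\Phi$ be the relative interior of the opposite face. For $w\in\Phi$, put $x(w,t):=(1-t)e_1+tw$. Choose $\sigma\in(0,1)$ with $\phi(1-\sigma)+\sigma\phi'(\infty)\le r$. Then $(1-\sigma)x+\sigma e_1\in P(x)$ for every $x\in\Delta^\circ$.

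For any $p\in\Delta^\circ$, the function $F=\kappa(\cdot|p)$ is finite and convex on $\Delta^\circ$. By \eqref{eq:news}, $\sigma t\,\partial_t^+F(x(w,t))\le F(x(w,t))+\eta$. Therefore
\begin{equation}\label{eq:ray}
t\mapsto t^{-1/\sigma}\big[F(x(w,t))+\eta\big]\quad\text{is nonincreasing on }(0,1).
\end{equation}
So $\bar F(w):=\lim_{t\uparrow1}F(x(w,t))$ exists. It is finite and convex on $\Phi$, and hence continuous there.

Take $p=x(w_0,t_1)$ with $w_0\in\Phi$, $t_1<1$, and $t_1^{-1/\sigma}\le3/2$. By \eqref{eq:ray}, $F(x(w_0,t))\le\eta/2$ for $t\in[t_1,1)$. Hence $\bar F(w_0)\le\eta/2$, and $w_0$ belongs to the closed set $P(p)$. If $\phi(0)=\infty$, this is already a contradiction.

Suppose $\phi(0)<\infty$. Since $|S|\ge3$, we can take $w_0,w_1\in\Phi$ near two different vertices and then $t_1$ near one. This makes $D_\alpha(w_0\|p)$ close to $0$ and $D_\alpha(w_1\|p)$ close to $\phi(0)+\phi'(\infty)$. We may therefore assume $D_\alpha(w_0\|p)<r<D_\alpha(w_1\|p)$. Let $w^*$ be the point between $w_0$ and $w_1$ with $D_\alpha(w^*\|p)=r$. For small $h>0$, put $w^h:=w^*+h(w^*-w_0)$.

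Convexity gives $D_\alpha(w^h\|p)>r$, so $\bar F(w^h)\ge\eta$. By continuity, $\bar F(w^*)\ge\eta$. Convexity of $\bar F$ then gives
\begin{equation}\label{eq:lower}
\bar F(w^h)\ge\bar F(w^*)+h\big(\bar F(w^*)-\bar F(w_0)\big)\ge\eta+\eta h/2.
\end{equation}
On the other hand, let $x_h:=x(w^h,1-\sigma h/8)$. The function $h\mapsto D_\alpha(x_h\|p)$ equals $r$ at $h=0$. Its right derivative there is $-\infty$, because $\phi'(0+)=-\infty$ and all terms other than the first are smooth. So $x_h\in P(p)$ for small $h>0$, and \eqref{eq:ray} gives
\[
\bar F(w^h)\le2\eta(1-\sigma h/8)^{-1/\sigma}-\eta=\eta+\eta h/4+o(h).
\]
This contradicts \eqref{eq:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Belloni and Freund(2008)]{bf08}
Belloni, A. and Freund, R. M. (2008). On the symmetry function of a convex set. \emph{Mathematical Programming}, 111:57--93.

\bibitem[Bloedel and Zhong(2025)]{bz25}
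Bloedel, A. W. and Zhong, W. (2025). The cost of optimally acquired information. arXiv:2511.05466.

\bibitem[Che and Mierendorff(2019)]{cm19}
Che, Y.-K. and Mierendorff, K. (2019). Optimal dynamic allocation of attention. \emph{American Economic Review}, 109(8):2993--3029.

\bibitem[Cressie and Read(1984)]{cr84}
Cressie, N. and Read, T. R. C. (1984). Multinomial goodness-of-fit tests. \emph{Journal of the Royal Statistical Society, Series B}, 46(3):440--464.

\bibitem[Gilboa and Schmeidler(1989)]{gs89}
Gilboa, I. and Schmeidler, D. (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics}, 18(2):141--153.

\bibitem[Hansen and Sargent(2001)]{hs01}
Hansen, L. P. and Sargent, T. J. (2001). Robust control and model uncertainty. \emph{American Economic Review}, 91(2):60--66.

\bibitem[H\'ebert and Woodford(2023)]{hw23}
H\'ebert, B. and Woodford, M. (2023). Rational inattention when decisions take time. \emph{Journal of Economic Theory}, 208:105612.

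\bibitem[Melo(2026)]{melo26}
Melo, E. (2026). Distributionally robust rational inattention. arXiv:2611.11855.

\bibitem[Mudekereza(2026)]{mud26}
Mudekereza, F. (2026). Constraint preferences: Inattention and aggregation. arXiv preprint, June 2026.

\bibitem[Zhong(2020)]{z20}
Zhong, W. (2020). The indirect cost of information. arXiv:1809.00697.

\bibitem[Zhong(2022)]{z22}
Zhong, W. (2022). Optimal dynamic information acquisition. \emph{Econometrica}, 90(4):1537--1582.

\end{thebibliography}

\end{document}
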